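\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}
\title[Hulls of closed manifolds of high dimension]{Closed manifolds of high dimension with no analytic discs in their polynomial hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed manifold of real dimension at least $n$ in $\C^n$ has a non-trivial polynomial hull for topological reasons. We show that this hull need not contain an analytic disc: every such manifold which embeds into $\R^{2n-2}$ has a topological embedding into $\C^n$ with no analytic disc in its hull. For odd $d\geq 3$ it follows that the smallest $n$ for which the $d$-sphere has such an embedding is $(d+3)/2$.
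\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to establish the following theorem.

\begin{theorem}\label{main}
Let $M$ be a closed topological manifold of dimension $d\geq n$ which embeds into $\R^{2n-2}$. Then $M$ has a topological embedding into the unit sphere of $\C^n$ whose image $\Sigma$ satisfies:
\begin{itemize}
\item[(i)] the polynomial hull $\widehat\Sigma$ contains no analytic disc, and
\item[(ii)] $\widehat\Sigma$ has topological dimension at least $d+1$; in particular $\widehat\Sigma\neq\Sigma$.
\end{itemize}
\end{theorem}

Here a closed manifold is compact and has no boundary, and an analytic disc is a non-constant holomorphic map defined on the unit disc. The hypotheses force $n\leq d\leq 2n-3$, and all such pairs $(d,n)$ occur.

Hulls without analytic discs go back to Stolzenberg \cite{Stolzenberg} and Wermer \cite{Wermer}. For hulls of manifolds our starting point is the following result, which extends earlier work of Izzo, Samuelsson Kalm and Wold \cite{ISW} and of Izzo and Stout \cite{IS}.

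\begin{theorem}[Arosio--Wold \cite{AW}]
Every compact $C^\infty$ manifold of dimension $d>1$ has a totally real embedding into $\C^{\lfloor 3d/2\rfloor}$ whose hull is non-trivial and contains no analytic disc.
\end{theorem}

Izzo and Stout asked how small the target dimension can be. Giving up total reality, Gupta and Shafikov \cite{GS} lowered it to about $5d/4$. For topological embeddings, Izzo \cite{Izzo} proved that every uncountable compact subset of $\R^N$ embeds into $\C^{N+4}$ with a non-trivial hull without discs.

In all these examples $d<n$. In that range a manifold can be polynomially convex, and one may plant a small set with a pathological hull inside it. For $d\geq n$ this strategy is not available, since a closed manifold is then never polynomially convex \cite{Browder, AN}. The known results in this range produce discs. Alexander \cite{Alexander} proved that the hull of every closed totally real smooth $n$-manifold in $\C^n$ contains an analytic disc. Smooth manifolds of dimension $d>n$ have complex tangents everywhere, and discs come from Bishop's method \cite{Bishop}. In $\C^2$, Shcherbina \cite{Shch93} proved that the hull of a merely continuous graph over the boundary of a strictly convex domain in $\C\times\R$ is filled by discs. Sets of large dimension without analytic discs do exist (see \cite{Shch82, HST} and the introduction of \cite{PS}), but they are not obtained as hulls of manifolds.

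To our knowledge, Theorem \ref{main} gives the first closed manifolds with $d\geq n$ whose hulls contain no analytic disc. It shows that the topology which forces the hull does not force analytic structure in it. For spheres and tori it brings the target dimension down to about $d/2$.

\begin{corollary}\label{cor}
Let $M$ be a closed manifold of dimension $d\geq 3$ which embeds into $\R^{d+1}$, for instance a sphere or a torus. Then $M$ has a topological embedding into $\C^{\lceil (d+3)/2\rceil}$ whose hull is non-trivial and contains no analytic disc. For odd $d$ this target dimension is optimal, and for even $d$ it exceeds the optimal one by at most $1$.
\end{corollary}

Let $\B$ be the open unit ball of $\C^n$, let $\bS$ be its boundary, and let
$$E:=\{z\in\bS:\re z_n=0\}$$
be the equator, a sphere of dimension $2n-2$. The results above come from a general perturbation theorem, which is proved in Section \ref{proofs}.

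\begin{theorem}\label{nodisc}
Let $n\geq 2$ and let $X\subset E$ be a compact set which is nowhere dense in $E$. For every $\varepsilon>0$ there exists a homeomorphism $\Phi\colon\bS\to\bS$ such that
\begin{enumerate}
\item $|\Phi(p)-p|<\varepsilon$ for all $p\in\bS$,
\item $\widehat{\Phi(X)}$ contains no analytic disc.
\end{enumerate}
\end{theorem}

Since $\Phi$ is an ambient homeomorphism, the phenomenon is not caused by wildness or knotting. It occurs arbitrarily close to the boundary of a complex ball.

\begin{corollary}\label{ball}
Let $n\geq 3$ and $0<\varepsilon<1$. There exists a topologically unknotted $(2n-3)$-sphere $\Sigma\subset\bS$ whose hull contains no analytic disc, lies within distance $\varepsilon$ of $\overline\B\cap\{z_n=0\}$, and projects onto a subset of $\C^{n-1}$ containing the open ball of radius $1-\varepsilon$ about the origin.
\end{corollary}

We stress that our embeddings are only continuous. For $d>n$ smoothness is impossible, as recalled above. For $d=n\geq 3$ we do not decide whether a smooth example exists; by Alexander's theorem it would have complex tangents. We also leave open the case $d=2n-2$, and the case of manifolds which embed into $\R^{2n}$ but not into $\R^{2n-2}$.

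The proof of Theorem \ref{nodisc} keeps $X$ in the middle of a collar whose two ends are separated by a polynomial. By Runge's theorem the polynomial can be made so steep that the set where its real part is small contains no disc from a given compact family. We have no control on the topology of this set. Nevertheless a new collar can be threaded through it, if we allow the collar to run also along two complexes of dimension $n-1$, and such complexes add almost nothing to the hull. The threading is modelled on the stretching between dual skeleta in Stallings' engulfing \cite{Stallings}. The estimate of the hull adapts an argument of L\o w and Wold \cite{LW}, in the form given in \cite{AW}.

\section{Proof of Theorem \ref{main} and Corollaries \ref{cor} and \ref{ball}}

Throughout this section we take Theorem \ref{nodisc} for granted. We also use the following consequence of a theorem of Andreotti and Narasimhan \cite{AN}; see \cite[Section 2.3]{stout}.

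\begin{theorem}\label{coh}
If $Q\subset\C^n$ is compact and polynomially convex, then $\check H^k(Q;\Z/2)=0$ for all $k\geq n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $M$ into $\R^{2n-2}$, which is homeomorphic to $E$ minus a point, and call the image $X$. Since $d\leq 2n-3$, the set $X$ is nowhere dense in $E$. Let $\Phi$ be given by Theorem \ref{nodisc} and set $\Sigma:=\Phi(X)$. Then (i) holds. In the exact sequence
$$\check H^d(\widehat\Sigma;\Z/2)\to \check H^d(\Sigma;\Z/2)\to \check H^{d+1}(\widehat\Sigma,\Sigma;\Z/2)$$
the first group vanishes by Theorem \ref{coh} and the second does not. So the third group is non-zero, which gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $n=\lceil (d+3)/2\rceil$ we have $d\geq n$ and $d+1\leq 2n-2$, so Theorem \ref{main} applies. Conversely, a closed $d$-manifold in $\C^m$ has $d\leq 2m-1$. If $d=2m-1$, then by Alexander duality its complement has a bounded component, which lies in the hull by the maximum principle. So if the hull contains no analytic disc, then $m\geq (d+2)/2$.
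\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
Apply Theorem \ref{nodisc} to $X=\bS\cap\{z_n=0\}$ and set $\Sigma:=\Phi(X)$. The convex hull of $\Sigma$ lies within distance $\varepsilon$ of $\overline\B\cap\{z_n=0\}$, hence so does $\widehat\Sigma$. Let $\pi$ be the projection to $\C^{n-1}$, and assume that $|c|<1-\varepsilon$ and $c\notin\pi(\widehat\Sigma)$. Then $\pi-c$ maps $\widehat\Sigma$ to $\C^{n-1}\setminus\{0\}$. Since $|\pi(\Phi(x))-c-\pi(x)|<1$ for $x\in X$, the map $\pi\circ\Phi-c$ is homotopic in $\C^{n-1}\setminus\{0\}$ to the standard inclusion of the sphere $X$. Hence $\check H^{2n-3}(\widehat\Sigma;\Z/2)\neq0$. This contradicts Theorem \ref{coh}, because $2n-3\geq n$.
\end{proof}

\section{Proof of the main lemma}

From now on $X$ is a non-empty set as in Theorem \ref{nodisc}. We use the following notation.
\begin{enumerate}
\item $\cH$ is the group of semialgebraic homeomorphisms of $\bS$, with the uniform distance.
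\item Two compact sets $A_+,A_-\subset\bS$ are {\sl separated} if there is a holomorphic polynomial $P$ with $\pm\re P>0$ on $A_\pm$. Small neighborhoods of separated sets are separated.
\item For $1\leq\nu\leq n$, $|a|<1$ and $r>0$, we let $\cD(\nu,a,r)$ be the family of holomorphic maps $\varphi$ from the unit disc to $\overline\B$ with $\varphi_\nu(0)=a$ and $|\varphi_\nu'(0)|\geq r$. If $\cD$ is such a family, a set is {\sl $\cD$-free} if it contains the image of no member of $\cD$.
\item We identify $(x,t)\in E\times(-1,1)$ with $\sqrt{1-t^2}\,x+(0,\dots,0,t)\in\bS$. For $0<\lambda<1$ and $p\in\bS$, we set $[p]_\lambda:=\{x\}\times[-\lambda,\lambda]$ if $p=(x,t)$ with $|t|\leq\lambda$, and $[p]_\lambda:=\{p\}$ otherwise.
\item A pair $(\Phi,\lambda)\in\cH\times(0,1)$ is {\sl admissible} if $\Phi(X\times\{\lambda\})$ and $\Phi(X\times\{-\lambda\})$ are separated.
\end{enumerate}

The main lemma is the following.

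\begin{lemma}\label{mainlemma}
Let $(\Phi,\lambda)$ be admissible, let $\cD=\cD(\nu,a,r)$ and let $\varepsilon>0$. Then there exists an admissible pair $(\Phi',\lambda')$ with $\lambda'<\lambda/2$ such that
\begin{enumerate}
\item $\mathrm{dist}\big(\Phi'(p),\Phi([p]_\lambda)\big)<\varepsilon$ for all $p\in\bS$,
\item $\Phi'([p]_{\lambda'})$ has diameter at most $\varepsilon$ for all $p\in\bS$,
\item the hull of $\Phi'(X\times[-\lambda',\lambda'])$ is $\cD$-free.
\end{enumerate}
\end{lemma}

We list some standard facts about a compact set $C\subset\overline\B$; see \cite{stout} for (F1)--(F4) and \cite{BCR} for (F6).
\begin{itemize}
\item[(F1)] If $U$ is open and $\widehat C\subset U$, then $C$ has a compact neighborhood whose hull lies in $U$.
\item[(F2)] $\widehat C\cap\bS=C\cap\bS$, because $(1+\langle z,p\rangle)/2$ peaks at $p\in\bS$.
\item[(F3)] Every $q\in\widehat C$ has a Jensen measure, that is, a probability measure $\mu$ on $C$ with $\log|P(q)|\leq\int\log|P|\,d\mu$ for all polynomials $P$.
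\item[(F4)] The union of $\widehat C$ and a finite set is polynomially convex. Every isolated point of $\widehat C$ belongs to $C$.
\item[(F5)] If $C$ is $\cD$-free, then $C\cup\bS$ is $\cD$-free by the maximum principle, and it has a $\cD$-free open neighborhood by Montel's theorem.
\item[(F6)] If $C$ is semialgebraic, it has semialgebraic triangulations with arbitrarily small simplices. If moreover $\dim C\leq n-1$, then $C$ lies in a complex algebraic hypersurface of $\C^n$.
\end{itemize}
For the last assertion, note that the Zariski closure of $C\subset\R^{2n}$ in $\C^{2n}$ has complex dimension at most $n-1$. The same then holds for the Zariski closure of its image under the linear map $(x,y)\mapsto x+iy$, and this image contains $C$.

We need three auxiliary lemmas. The first produces steep polynomials.

\begin{lemma}\label{steep}
Let $A_+,A_-\subset\bS$ be separated and let $\cD=\cD(\nu,a,r)$. Then there exists a polynomial $P$ such that $\pm\re P>1$ on $A_\pm$, and such that the polynomially convex set
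$Q:=\{z\in\overline\B:|\re P(z)|\leq1\}$ is $\cD$-free.
\end{lemma}

\begin{proof}
Choose a polynomial $P_0$ with $\pm\re P_0\geq2$ on $A_\pm$, and let $R:=\max_{\overline\B}|P_0|$. By Runge's theorem there is a polynomial $h$ of one variable such that, for $|w|\leq R$,
$$|h(w)|<\frac13\quad\text{if }|\re w|\geq2,\qquad |h(w)|>\frac{R+2}{r}\quad\text{if }|\re w|\leq1.$$
Set $P:=P_0+(z_\nu-a)\,h(P_0)$. On $A_\pm$ we have $\pm\re P\geq2-\frac23>1$. The set $Q$ is polynomially convex, being defined in $\overline\B$ by $|e^{\pm P}|\leq e$.

Assume that $\varphi\in\cD$ has its image in $Q$, and let $w_0:=P_0(\varphi(0))$. Since $\varphi_\nu(0)=a$ we have $P(\varphi(0))=w_0$, and so $|\re w_0|\leq1$. Moreover
$$(P\circ\varphi)'(0)=(P_0\circ\varphi)'(0)+\varphi_\nu'(0)\,h(w_0).$$
The first term has modulus at most $R$, and the second has modulus greater than $R+2$. Thus $|(P\circ\varphi)'(0)|>2$. This is impossible for a holomorphic function on the unit disc whose real part is bounded by $1$ in modulus.
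\end{proof}

The second lemma is a version of \cite[Propositions 6 and 7]{LW} and \cite[Lemma 3.1]{AW} in which the perturbation preserves the sphere and no total reality is assumed. The use of Jensen measures and of hypersurfaces in general position is taken from those papers.

\begin{lemma}\label{generic}
Let $Q\subset\overline\B$ be compact and polynomially convex, let $K\subset\bS$ be a compact semialgebraic set of dimension at most $n-1$, and let $U\subset\C^n$ be an open set containing $Q\cup K$. Then there exist $g\in\cH$, arbitrarily close to the identity, such that $\widehat{Q\cup g(K)}\subset U$.
\end{lemma}

\begin{proof}
We use induction on $k=\dim K$, starting from the trivial case $K=\varnothing$. Choose an open set $U'\subset\subset U$ containing $Q\cup K$. For $p\in K$ write $D(p):=\{z\in\bS:|z-p|\leq\delta\}$. By (F4), (F1) and the compactness of $K^n$, we may choose $\delta>0$ so that the hull of $Q\cup D(p_1)\cup\dots\cup D(p_n)$ lies in $U'$ for all $p_1,\dots,p_n\in K$.

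Triangulate $K$ with simplices of diameter less than $\delta/2$. Let $L$ be the $(k-1)$-skeleton and let $\sigma_1,\dots,\sigma_m$ be the $k$-simplices. Pick $p_i\in\sigma_i$. For $I\subset\{1,\dots,m\}$ with $|I|\leq n$, let $Q_I\subset U'$ be the hull of $Q\cup\bigcup_{i\in I}D(p_i)$. The perturbations below will be so small that $\sigma_i$ stays inside $D(p_i)$.

We apply the induction hypothesis to each of the finitely many sets $Q_I$ in turn, with the current image of $L$ in the role of $K$. By (F1), sufficiently small later perturbations do not destroy what has been achieved. This yields $g_1\in\cH$, arbitrarily close to the identity, and a compact neighborhood $N$ of $g_1(L)$ in $\bS$, such that
\begin{equation}\label{QI}
\widehat{Q_I\cup N}\subset U'\quad\text{for all }I.
\end{equation}
Let $N_0$ be an open neighborhood of $g_1(L)$ in $\bS$ whose closure lies in the interior of $N$. The compact sets $C_i:=g_1(\sigma_i)\setminus N_0$ are pairwise disjoint. By (F6), each $C_i$ lies in an algebraic hypersurface $V_i$.

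There are unitary maps $\tau_1,\dots,\tau_m$, arbitrarily close to the identity, such that no point of $\C^n\setminus\{0\}$ lies on more than $n$ of the hypersurfaces $\tau_i(V_i)$. To see this, suppose that $\tau_1,\dots,\tau_{i-1}$ have been chosen. Consider all intersections of subfamilies of $\tau_1(V_1),\dots,\tau_{i-1}(V_{i-1})$, and pick a non-zero point on each irreducible component other than $\{0\}$ of each of them. The unitary orbit of such a point is a sphere, in which $V_i$ is nowhere dense. Hence we can choose $\tau_i$ close to the identity so that $\tau_i(V_i)$ misses these finitely many points. With these choices, any $j$ of the hypersurfaces meet in dimension at most $n-j$ outside the origin, as required.

Fix semialgebraic Lipschitz functions $\chi_i$ on $\bS$ with $\chi_i=1$ on $C_i$ and $\chi_i=0$ on $C_j$ for $j\neq i$. Define $\tilde g(0):=0$ and
$$\tilde g(z):=z+\sum_i\chi_i(z/|z|)\,(\tau_i z-z),\qquad z\neq0.$$
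If the $\tau_i$ are close to the identity, then $\tilde g-\mathrm{id}$ has a small Lipschitz constant. So $\tilde g$ is a positively homogeneous homeomorphism of $\C^n$, and $g_2:=\tilde g/|\tilde g|$ defines an element of $\cH$ close to the identity. It agrees with $\tau_i$ on $C_i$, and we may assume that $g_2(N_0)\subset N$. For $g:=g_2g_1$ we get
$$g(K)\subset N\cup\bigcup_i\tau_i(C_i),\qquad \tau_i(C_i)\subset D(p_i)\cap\tau_i(V_i).$$

Let $q\neq0$ be a point of $\widehat{Q\cup g(K)}$ with Jensen measure $\mu$, and let $I$ be the set of indices $i$ with $\mu(\tau_i(C_i))>0$. If $i\in I$, then (F3), applied to a polynomial defining $\tau_i(V_i)$, gives $q\in\tau_i(V_i)$. Hence $|I|\leq n$. Since $\mu$ is carried by $Q_I\cup N$, it follows from (F3) and \eqref{QI} that $q\in U'$. We have shown that $\widehat{Q\cup g(K)}\subset U'\cup\{0\}$. If the origin belonged to this hull but not to $U$, it would be an isolated point of the hull outside $Q\cup g(K)$, contradicting (F4).
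\end{proof}

\begin{lemma}\label{add}
Let $A_+,A_-\subset\bS$ be separated, and let $K_+,K_-\subset\bS$ be compact semialgebraic sets of dimension at most $n-1$. Assume that $A_+\cup K_+$ and $A_-\cup K_-$ are disjoint. Then there exist $g\in\cH$, arbitrarily close to the identity, such that $g(A_+\cup K_+)$ and $g(A_-\cup K_-)$ are separated.
\end{lemma}

\begin{proof}
Choose compact neighborhoods $A'_\pm$ of $A_\pm$ in $\bS$ which satisfy the same hypotheses, and let $P$ be a polynomial separating them. Let $Q$ be the hull of $A'_+\cup A'_-$. The set $P(A'_+\cup A'_-)$ lies in the union of two closed rectangles, one in each of the half-planes $\pm\re w>0$. This union is polynomially convex, so it contains $P(Q)$. Thus $Q$ is the disjoint union of the compact sets $Q_\pm:=Q\cap\{\pm\re P>0\}$.

By (F2) we have $Q_\pm\cap\bS=A'_\pm$. Therefore the sets $Q_\pm\cup K_\pm$ have disjoint open neighborhoods $U_\pm$. Lemma \ref{generic} gives $g\in\cH$ such that the hull of $Q\cup g(K_+\cup K_-)$ lies in $U_+\cup U_-$. We take $g$ so close to the identity that $g(A_\pm)\subset A'_\pm$ and $g(K_\pm)\subset U_\pm$. By the Oka--Weil theorem, the function equal to $\pm1$ on $U_\pm$ is a uniform limit of polynomials on this hull.
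\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Choose $\lambda_0<\lambda$ so close to $\lambda$ that $(\Phi,\lambda_0)$ is admissible. For the duration of this proof we rescale the variable $t\in[-\lambda,\lambda]$ by an odd piecewise linear map which is linear on $[-\lambda_0,\lambda_0]$ and sends $\lambda_0$ to $1$ and $\lambda$ to $2$. Thus our collar is $E\times[-2,2]\subset\bS$, and the sets $\Phi(X\times\{\pm1\})$ are separated. By radial projection, which is semialgebraic, we regard $E$ as the boundary of a simplex. The proof has four steps.

\medskip
\noindent{\sf First Step:} {\sl A polynomial and two skeleta.}

Let $P$ and $Q$ be given by Lemma \ref{steep} for $A_\pm=\Phi(X\times\{\pm1\})$. By (F5) there is a $\cD$-free open set $U\supset Q\cup\bS$. Set $F:=\re P\circ\Phi$. Choose a linear triangulation $T$ of $E$ and a number $0<\delta<1/4$ such that the following hold for every closed simplex $\sigma$ of $T$.
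\begin{itemize}
\item[(a)] If $J\subset[-2,2]$ is an interval of length at most $2\delta$, then $\Phi(\sigma\times J)$ has diameter less than $\varepsilon/3$, and the oscillation of $F$ on $\sigma\times J$ is less than $1/8$.
\item[(b)] If $\sigma$ meets $X$, then $F>1$ on $\sigma\times[1-4\delta,1]$ and $F<-1$ on $\sigma\times[-1,-1+4\delta]$.
\end{itemize}
Let $Y$ be the union of the boundaries of those $(2n-2)$-simplices which meet $X$, and set $Z:=Y\times[-1,1]$.

Let $T'$ be the barycentric subdivision of $T$. Let $u\colon E\to[0,1]$ be the function which is affine on the simplices of $T'$, equals $0$ at the barycenters of the simplices of $T$ of dimension at most $n-2$, and equals $1$ at all other barycenters. We also regard $u$ as a function on $E\times[-2,2]$. Set
$$Y_0:=Y\cap\{u=0\},\qquad Y_1:=Y\cap\{u=1\}.$$
The set $Y_0$ is the $(n-2)$-skeleton of $Y$. The vertices of a simplex of $T'$ in $Y_1$ are barycenters of simplices of distinct dimensions between $n-1$ and $2n-3$, so there are at most $n-1$ of them. Hence $\dim Y_1\leq n-2$ too, and the set
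$$K:=(Y_0\cup Y_1)\times[-1,1]$$
has dimension at most $n-1$.

\medskip
\noindent{\sf Second Step:} {\sl Two small perturbations.}

By Lemma \ref{generic} there is $g_1\in\cH$, moving points by less than $\varepsilon/6$, such that $|P\circ g_1-P|<1/8$ on $\bS$ and such that the hull of $Q\cup g_1\Phi(K)$ lies in $U$. For $0<\rho<1/2$ set
$$G:=Z\cap\big(\{|F|\leq 3/4\}\cup\{u\leq\rho\}\cup\{u\geq1-\rho\}\big).$$
The map $g_1\Phi$ sends $\{|F|\leq3/4\}$ into $Q$, and the rest of $G$ is close to $K$ when $\rho$ is small. So by (F1) we can fix $\rho$ such that the hull of $g_1\Phi(G)$ lies in $U$. Define
\begin{align*}
B_+&:=(Y\times\{1\})\cup\big(Z\cap\{F\geq 1/8,\ u\leq1-\rho\}\big), & K_+&:=Y_0\times[-1+2\delta,1],\\
B_-&:=(Y\times\{-1\})\cup\big(Z\cap\{F\leq-1/8,\ u\geq\rho\}\big), & K_-&:=Y_1\times[-1,1-2\delta].
\end{align*}
By (b) we have $\pm F\geq1/8$ on $B_\pm$, so $P$ separates the sets $g_1\Phi(B_\pm)$. On $K_+$ we have $u=0$ and $t>-1$, so $K_+$ misses $B_-\cup K_-$. Likewise $K_-$ misses $B_+\cup K_+$.

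Lemma \ref{add} now gives $g_2\in\cH$, moving points by less than $\varepsilon/6$, such that for $\tilde\Phi:=g_2g_1\Phi$ the sets $\tilde\Phi(B_\pm\cup K_\pm)$ are separated. Choose compact neighborhoods $W_\pm$ of $B_\pm\cup K_\pm$ in $\bS$ whose images are still separated. Taking $g_2$ close enough to the identity and using (F1), we obtain
\begin{equation}\label{good}
\widehat{\tilde\Phi(G)}\subset U,\qquad \tilde\Phi(W_+)\text{ and }\tilde\Phi(W_-)\text{ are separated.}
\end{equation}
Fix $0<\kappa<\min\{\rho,\delta\}$ so small that
\begin{equation}\label{kappa}
\begin{split}
Z\cap\big(\{t\geq1-4\kappa\}\cup\{u\leq\kappa,\ t\geq-1+2\delta\}\big)&\subset W_+,\\
Z\cap\big(\{t\leq-1+4\kappa\}\cup\{u\geq1-\kappa,\ t\leq1-2\delta\}\big)&\subset W_-.
\end{split}
\end{equation}

\medskip
\noindent{\sf Third Step:} {\sl Threading a collar through $G$.}

We construct semialgebraic homeomorphisms $\Gamma$ and $\Theta$ of $E\times[-2,2]$, both equal to the identity on $E\times\{\pm2\}$.

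The map $\Gamma$ preserves each segment $\{x\}\times[-2,2]$. It is given by
$$\Gamma(x,t):=\big(x,\ t+(1-\delta)(2u(x)-1)\big)\quad\text{for }|t|\leq\delta,$$
and it is affine in $t$ on $[-2,-\delta]$ and on $[\delta,2]$. Set
$$u_\pm(t):=\frac12+\frac{t\mp\delta}{2(1-\delta)}.$$
Then $\Gamma(Y\times[-\delta,\delta])$ is the part of $Z$ where $u_+(t)\leq u\leq u_-(t)$, and $\Gamma(Y\times\{\pm\delta\})$ is the part of $Z$ where $u=u_\pm(t)$.

Each $x\in E$ with $0<u(x)<1$ can be written uniquely as
$$x=(1-u(x))\,x_0+u(x)\,x_1,$$
where $x_0,x_1$ lie in the smallest simplex of $T'$ containing $x$, and $u(x_0)=0$, $u(x_1)=1$. The points $x_0,x_1$ depend continuously on $x$. The map $\Theta$ will fix the points where $u\in\{0,1\}$, and it will preserve each segment $[x_0,x_1]\times\{t\}$, on which we use $u$ as a coordinate. Let $\xi$ be the value of $F$ at the midpoint of this segment. Let $\chi\colon\R\to[0,1]$ be piecewise linear, with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$. Define
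\begin{align*}
v_+&:=\text{the point of }[\kappa,1-2\kappa]\text{ nearest to }u_+(t), & w_+&:=\kappa+(1-\rho-\kappa)\chi(\xi),\\
v_-&:=\text{the point of }[2\kappa,1-\kappa]\text{ nearest to }u_-(t), & w_-&:=1-\kappa-(1-\rho-\kappa)\chi(-\xi).
\end{align*}
Since $u_--u_+>\delta>\kappa$, we have $v_+<v_-$. We also have $w_+<w_-$. Indeed, if $\xi\geq0$ then $w_+\leq1-\rho<1-\kappa=w_-$, and if $\xi\leq0$ then $w_+=\kappa<\rho\leq w_-$.

For $|t|\leq1$, let $\Theta$ act on the segment as the increasing homeomorphism of $[0,1]$ which sends $v_\pm$ to $w_\pm$ and is affine on the three complementary intervals. For $1\leq|t|\leq2$ we do the same with $(2-|t|)w_\pm+(|t|-1)v_\pm$ in place of $w_\pm$. All these numbers lie in $[\kappa,1-\kappa]$, so the displacement of a point tends to zero uniformly as $u$ tends to $0$ or $1$. Hence $\Theta$ is a continuous semialgebraic bijection, and so a homeomorphism. It preserves $\sigma\times\{t\}$ for every simplex $\sigma$ of $T$, and in particular it preserves $Z$.

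The construction is symmetric under $(u,t,F)\mapsto(1-u,-t,-F)$, which exchanges the signs $+$ and $-$.

\medskip
\noindent\emph{Claim 1:} $\Theta\Gamma(Y\times\{\pm\delta\})\subset W_\pm$.

\noindent\emph{Proof of Claim 1:}
By symmetry it is enough to consider a point $p=(x,t)\in Z$ with $u(p)=u_+(t)$. Then $t\geq-1+2\delta$. If $u(p)=0$, then $\Theta(p)=p\in K_+$. If $u(p)>1-2\kappa$, then $t=1-2(1-\delta)(1-u(p))\geq1-4\kappa$, and $\Theta(p)\in W_+$ by \eqref{kappa}.

In the remaining case $u(p)\leq v_+$, and so $u(\Theta(p))\leq w_+$. If $\xi\leq1/4$, then $w_+=\kappa$, and $\Theta(p)\in W_+$ by \eqref{kappa}. If $\xi>1/4$, then $F(\Theta(p))>1/8$ by (a), while $w_+\leq1-\rho$. Thus $\Theta(p)\in B_+$. \emph{End of proof of Claim 1.}

\medskip
\noindent\emph{Claim 2:} $\Theta\Gamma(Y\times[-\delta,\delta])\subset G$.

\noindent\emph{Proof of Claim 2:}
Let $p=(x,t)\in Z$ satisfy $u_+(t)\leq u(p)\leq u_-(t)$. If $u(p)\in\{0,1\}$, then $\Theta(p)=p\in G$, so assume that $0<u(p)<1$. If $|\xi|\leq1/2$, then $|F(\Theta(p))|\leq3/4$ by (a), and again $\Theta(p)\in G$.

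By symmetry we may now assume that $\xi>1/2$. Then (b) gives $t>-1+4\delta$, and therefore $u_+(t)>\delta>\kappa$. It follows that $v_+\leq u_+(t)\leq u(p)$. Hence $u(\Theta(p))\geq w_+=1-\rho$, so that $\Theta(p)\in G$. \emph{End of proof of Claim 2.}

\medskip
\noindent{\sf Fourth Step:} {\sl Pushing $X$ towards $Y$.}

By \eqref{good}, the two claims and (F1), there is a compact neighborhood $Y'$ of $Y$ in $E$ such that the sets $\tilde\Phi\Theta\Gamma(Y'\times\{\pm\delta\})$ are separated and the hull of $\tilde\Phi\Theta\Gamma(Y'\times[-\delta,\delta])$ lies in $U$.

Let $\sigma$ be a $(2n-2)$-simplex of $T$ which meets $X$. Since $X$ is nowhere dense, $\sigma$ has an interior point $c\notin X$. Write the points of $\sigma$ as $c+s(y-c)$, with $y\in\partial\sigma$ and $0\leq s\leq1$. On $X\cap\sigma$ the coordinate $s$ is bounded away from $0$. So there is an increasing piecewise linear homeomorphism $\theta$ of $[0,1]$ such that replacing $s$ by $\theta(s)$ moves $X\cap\sigma$ into $Y'$. Define $\Psi$ on $\sigma\times\{t\}$ by replacing $s$ with $\theta(s)$ if $|t|\leq1$, and with $(2-|t|)\theta(s)+(|t|-1)s$ if $1\leq|t|\leq2$. Over the other simplices let $\Psi$ be the identity. Then $\Psi$ is a semialgebraic homeomorphism of $E\times[-2,2]$, equal to the identity on $E\times\{\pm2\}$, and $\Psi(X\times\{t\})\subset Y'\times\{t\}$ for $|t|\leq1$.

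Extend $\Lambda:=\Theta\Gamma\Psi$ by the identity to an element of $\cH$, and set
$$\Phi':=\tilde\Phi\Lambda=g_2g_1\Phi\Lambda,\qquad\lambda':=\delta\lambda_0<\lambda/2.$$
The level $\lambda'$ corresponds to $t=\delta$ in the rescaled variable. By the choice of $Y'$, the pair $(\Phi',\lambda')$ is admissible and (3) holds.

Recall that $g_2g_1$ moves points by less than $\varepsilon/3$. This gives (1) for $p\notin E\times[-2,2]$. If $p=(x,t)$ with $x$ in a simplex $\sigma$ of $T$, then $\Lambda(p)=(x',t')$ with $x'\in\sigma$. By (a), the point $\Phi'(p)$ is within distance $2\varepsilon/3$ of $\Phi(x,t')$, which proves (1). Finally, $\Lambda(\{x\}\times[-\delta,\delta])\subset\sigma\times J$ for an interval $J$ of length $2\delta$, so (2) also follows from (a).
\end{proof}

\section{Proof of Theorem \ref{nodisc}}\label{proofs}

Let $\cD_1,\cD_2,\dots$ enumerate the families $\cD(\nu,a,r)$ with $a\in\mathbb Q+i\mathbb Q$ and $r\in\mathbb Q$. Every analytic disc in $\overline\B$ has a non-constant component, and this component takes a value in $\mathbb Q+i\mathbb Q$ at some non-critical point. After composition with an automorphism of the unit disc, it therefore belongs to some $\cD_j$. So it suffices to make $\widehat{\Phi(X)}$ $\cD_j$-free for all $j$.

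Set $\Phi_0:=\mathrm{id}$, and choose $\lambda_0$ so small that all the sets $[p]_{\lambda_0}$ have diameter less than $\varepsilon/2$. The pair $(\Phi_0,\lambda_0)$ is admissible, as the polynomial $z_n$ shows. Let $0<\eta_0<\varepsilon/4$. Given $(\Phi_{j-1},\lambda_{j-1})$ and $\eta_{j-1}$, let $(\Phi_j,\lambda_j)$ be the pair given by Lemma \ref{mainlemma} for the family $\cD_j$ and the number $\eta_{j-1}$. Then choose $0<\eta_j\leq\eta_{j-1}/2$ such that
\begin{enumerate}
\item[(i)] $|\Phi_j(p)-\Phi_j(q)|>4\eta_j$ whenever $|p-q|\geq1/j$,
\item[(ii)] the closed $2\eta_j$-neighborhood of $\Phi_j(X\times[-\lambda_j,\lambda_j])$ in $\bS$ has a $\cD_j$-free hull.
\end{enumerate}
Condition (ii) can be met by (3) of Lemma \ref{mainlemma}, (F5) and (F1).

By (1) and (2) of Lemma \ref{mainlemma} we have $|\Phi_{j+1}-\Phi_j|\leq\eta_j+\eta_{j-1}$ for $j\geq1$. Hence $(\Phi_j)$ converges uniformly to a continuous map $\Phi\colon\bS\to\bS$. For $q\in[p]_{\lambda_{j+1}}$ we have $[q]_{\lambda_j}=[p]_{\lambda_j}$, so (1) also shows that $\Phi_{j+1}([p]_{\lambda_{j+1}})$ lies within distance $\eta_j$ of $\Phi_j([p]_{\lambda_j})$. Summing these estimates we obtain
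\begin{equation}\label{limit}
\mathrm{dist}\big(\Phi(p),\Phi_j([p]_{\lambda_j})\big)\leq2\eta_j\qquad\text{for all }p\in\bS,\ j\geq0.
\end{equation}
For $j=0$ this gives $|\Phi(p)-p|<\varepsilon$.

Let $p\neq q$. Since $\lambda_j\to0$, the distance between $[p]_{\lambda_j}$ and $[q]_{\lambda_j}$ is at least $1/j$ for large $j$. Then (i) and \eqref{limit} give $\Phi(p)\neq\Phi(q)$. Thus $\Phi$ is injective, and it is a homeomorphism of $\bS$ by invariance of domain. Finally, \eqref{limit} shows that $\Phi(X)$ lies in the neighborhood described in (ii) for every $j\geq1$. So $\widehat{\Phi(X)}$ is $\cD_j$-free for all $j$, and it contains no analytic disc. \hfill$\square$

\end{document}
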